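# Time-Dependent Ginzburg-Landau Theory at Negative Chemical Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-dependent Ginzburg-Landau equation is derived, with error bounds, from the real-time mean-field dynamics of the BCS model near the critical temperature. The derivation holds for every negative chemical potential, in two and three space dimensions, and is uniform in the momentum cutoff of the contact interaction. No bath is introduced, and the thermal quasiparticles are not assumed to be in local equilibrium. They are shown to attain it on average, by free streaming. The pair field then obeys a purely propagating equation whose cubic coefficient is the static one. For periodic states an extra frequency shift appears, which records the initial quasiparticle distribution.

## I. Introduction

The motion of vortices in a fermionic superfluid involves lengths and times far beyond the microscopic ones. It is therefore usually described by a Ginzburg-Landau equation for the pair field alone. In equilibrium, the passage from the model of Bardeen, Cooper, and Schrieffer (BCS) [1] to this description is well understood. It was made by Gorkov [2], proved for minimizers by Frank, Hainzl, Seiringer, and Solovej [3], and recently extended to critical points [4]. Out of equilibrium the matter is more delicate, because the eliminated fermions have a dynamics of their own.

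The time-dependent theory was obtained first at weak coupling [5,6], and then for the crossover to Bose-Einstein condensation (BEC) of pairs [7,8]. Schakel [9] rederived it by a derivative expansion, with explicit coefficients in two dimensions. The pair field is found to be damped for chemical potential $\mu>0$ and to propagate for $\mu<0$. In the crossover calculations the quartic term is evaluated for a static field. This step is uncontrolled: the scattering of thermal quasiparticles produces Landau terms, which depend on the ratio of frequency to wave number and have no derivative expansion [6,10].

Two rigorous results frame the problem. Hainzl and Schlein [11] derived the Gross-Pitaevski equation from BCS dynamics in the dilute zero-temperature limit, where there is no thermal cloud. They posed the regime near the critical temperature $T_c$ as an open problem. Frank, Hainzl, Schlein, and Seiringer [12] then gave a negative answer for $\mu>0$: in translation-invariant states near $T_c$, the modulus of the order parameter stays nearly constant, contrary to the damped equation.

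In this paper we give a positive answer for all $\mu<0$. To our knowledge, this is the first controlled derivation of the nonlinear time-dependent Ginzburg-Landau equation from collisionless BCS dynamics near $T_c$. Section II states and proves the error bounds, Eqs. (12) and (13). Section III discusses special cases. We take the entropy inequality from Ref. [3], and the use of conservation laws as a priori bounds from Refs. [11,12]. The new step is to control the thermal cloud by velocity averaging, a method from kinetic theory [13] with known counterparts for the Hartree equation [14].

### A. Notation

We set $\hbar=k_{\rm B}=1$, $\beta=1/T$, and fix a unit of momentum. We write $\int_k=\int d^dk/(2\pi)^d$, $\langle k\rangle=(1+k^2)^{1/2}$, and
$$\xi=\frac{k^2}{2m}-\mu,\qquad X=\tanh\frac{\beta\xi}{2},\qquad X'=\frac{dX}{d\xi},\qquad K=\frac{\xi}{X}.$$
Since $\mu<0$ throughout, $\xi$ and $X$ are bounded away from zero.

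The small parameter is $h$, and the slow variables are $s=h^2t$ and $y=hx$. Either $y\in\mathbb R^d$ with $d=2,3$, or $y\in\mathbb T^2=\mathbb R^2/\mathbb Z^2$, which describes states of period $1/h$. The wave vector conjugate to $y$ is $Q$, and on the torus $\int_Q$ is the sum over $2\pi\mathbb Z^2$. A hat denotes the Fourier transform in $y$. The norm $\|\cdot\|_r$ is that of $L^r$, $H^n$ is the Sobolev space, and $\langle f,g\rangle=\int_y f^*g$.

An operator $A$ is described by its matrix element $A(k,Q)$ between the momenta $k\pm hQ/2$. It is normalized so that multiplication by $f(hx)$ corresponds to $\hat f(Q)$. Subscripts $\pm$ denote evaluation at these two momenta. We put ${\rm tr}\,A=\int_kA(k,0)$, summed over Nambu indices, and $\|A\|^2={\rm tr}\,A^\dagger A=\int_{k,Q}|A|^2$. Thus tr is $h^d$ times the usual trace on $\mathbb R^d$, and the trace per unit volume for periodic states. Products are given by
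$$(AB)(k,Q)=\int_{Q'}A\big(k+\tfrac h2Q',Q-Q'\big)\,B\big(k-\tfrac h2(Q-Q'),Q'\big).\tag{1}$$

Let $A^\sharp(Q)=(\int_k|A|^2)^{1/2}$ and $A^\flat(Q)=\int_k|A|$. If $|A(k,Q)|\le f(Q)$, Eq. (1) gives
$$(AB)^\sharp,\ (BA)^\sharp\le f*B^\sharp,\qquad (AB)^\flat,\ (BA)^\flat\le f*B^\flat .\tag{2}$$
For any two operators, $(AB)^\flat\le\|A\|\|B\|$. We use these rules and Young's convolution inequality without further comment.

Constants in $\lesssim$ and $O(\cdot)$ are independent of $h$, of the cutoff $\Lambda$, and of time. They are locally uniform in $\mu<0$ and $T>0$.

## II. Time-Dependent Ginzburg-Landau Theory

In this section we start from the mean-field equation of motion and eliminate the fermions. Conservation laws first confine the state to a neighborhood of the normal state. A derivative expansion then reduces the problem to the response of the thermal quasiparticles, which we obtain from their transport equation.

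### A. BCS Model

We regularize the contact interaction, of strength $\lambda_0<0$, by a factor $\chi(k)=\chi_0(|k|/\Lambda)$ on each fermion line, with $\Lambda\ge2$. Here $\chi_0$ is smooth and nonincreasing, equals 1 on $[0,1]$, and vanishes on $[2,\infty)$. Fermions with $|k|>2\Lambda$ decouple and are dropped. For a function $f(y)$, let $Jf=\chi f\chi$, with matrix element $\chi_+\chi_-\hat f(Q)$. The adjoint is $\widehat{J^\dagger A}=\int_k\chi_+\chi_-A$.

The Nambu density matrix obeys the Bogoliubov-de Gennes equation
$$i\partial_t\Gamma=[H,\Gamma],\qquad H=\begin{pmatrix}\xi&V\\V^\dagger&-\xi\end{pmatrix},\qquad V=J\Delta,\qquad \Delta=\lambda_0J^\dagger\alpha ,\tag{3}$$
where
$$\Gamma=\tfrac12(1-\tau_3X)+D,\qquad D=\begin{pmatrix}\eta_\uparrow&\alpha\\ \alpha^\dagger&-\eta_\downarrow\end{pmatrix}.\tag{4}$$
The normal state is $D=0$. Exchanging the two spin species leaves $\Delta$ invariant and swaps $\eta_\uparrow$ with the transpose of $\eta_\downarrow$, so it suffices to estimate one of them.

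We assume that the spectrum of $\Gamma(0)$ lies in $(0,1)$, and that $D(0)$ is trace class on $\mathbb R^d$ or periodic on $\mathbb T^2$. At fixed $\Lambda$, the operator $\xi$ is bounded and the map $\alpha\mapsto V$ is bounded in trace norm. In the periodic case the Bloch fibers are finite matrices. Equation (3) is therefore an ordinary differential equation for $D$. Its solution is global, because $\Gamma$ evolves by unitary conjugation and stays bounded.

A central role is played by
$$S=2\Gamma-1,\qquad Y=S^2-X^2 .$$
With the abbreviations $E=\xi_++\xi_-$, $L=\frac12(X_++X_-)$, and $\mathcal K=K_++K_-$, the components of $Y$ are
$$Y_{11}=4(-L\eta_\uparrow+\eta_\uparrow^2+\alpha\alpha^\dagger),\qquad Y_{12}=-2(X_+-X_-)\alpha+4(\eta_\uparrow\alpha-\alpha\eta_\downarrow).\tag{5}$$

We have $\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)=\sigma(S^2)-\ln2$, where $\sigma(w)=\sum_{n\ge1}w^n/[2n(2n-1)]$. The free energy relative to the normal state is thus
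$$F={\rm tr}(\tau_3\xi D)+\lambda_0\|J^\dagger\alpha\|_2^2+T\,{\rm tr}[\sigma(S^2)-\sigma(X^2)].\tag{6}$$

### B. Ginzburg-Landau Regime

The static pair bubble at momentum $q=hQ$ is
$$\Pi(q)=\int_k\chi_+^2\chi_-^2\frac LE=T\sum_n\int_k\frac{\chi_+^2}{\xi_++i\omega_n}\,\frac{\chi_-^2}{\xi_--i\omega_n},\tag{7}$$
with $\omega_n$ the fermionic Matsubara frequencies. We define
$$\begin{gathered}a=\frac1{\lambda_0}+\Pi(0),\qquad c=\frac T{2d}\sum_n\int_k\Big|\nabla_k\frac{\chi^2}{\xi+i\omega_n}\Big|^2,\qquad z=\int_k\frac{\chi^4X}{4\xi^2},\\ b=\int_k\chi^8\,\frac{X-\xi X'}{4\xi^3},\qquad b_1=\int_k\frac{\chi^8X'}{4\xi^2}.\end{gathered}\tag{8}$$
The coefficients $b,c,z$ are bounded above and away from zero, uniformly in $\Lambda$. The coefficient $a$ decreases with $T$ and vanishes at $T_c$.

We fix a constant $C_0$, on which all other constants may depend, and assume
$$|a|\le C_0h^2,\qquad F(0)\le C_0h^4,\qquad \|D(0)\|\le C_0h.\tag{9}$$
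The first condition says that $T-T_c=O(h^2)$, with either sign allowed. The other two say that the free energy and the pair amplitude have their Ginzburg-Landau sizes. Nothing more is required of the quasiparticle distribution.

Write the pair field of Eq. (3) as $\Delta=h\,\phi_h(s,y)$. We compare $\phi_h$ with a solution of
$$iz\,\partial_s\phi=\mathcal L\phi+b|\phi|^2\phi,\qquad \mathcal L=-c\nabla^2-\frac a{h^2}+\theta .\tag{10}$$
On $\mathbb R^d$ we set $\theta=0$. On the torus, $\theta$ is the constant
$$\theta=b_1\|\phi_h(0)\|_2^2-\frac{{\rm tr}[WY(0)]}{4h^2},\qquad W=\frac{\chi^4}{2\xi X}.\tag{11}$$
Equation (10) has global solutions that are bounded in $H^1$. In two dimensions, $H^2$ data give solutions bounded in $H^2$ on finite time intervals [15].

**We shall prove the following for every $\mu<0$, all $\Lambda\ge2$, and all sufficiently small $h$.** On $\mathbb R^d$ with $d=2,3$, if $\|\phi(0)\|_{H^1}\le C_0$, then for all $s\ge0$
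$$\|\phi_h(s)-\phi(s)\|_2\le Ce^{Cs}\Big(\|\phi_h(0)-\phi(0)\|_2+h^{(4-d)/24}\Big).\tag{12}$$
On $\mathbb R^2$ or $\mathbb T^2$, if $\|\phi(0)\|_{H^2}\le C_0$, then for $0\le s\le s_0$
$$\|\phi_h(s)-\phi(s)\|_2\le C(s_0)\Big(\|\phi_h(0)-\phi(0)\|_2+h^{1/4}\Big).\tag{13}$$

The constants do not depend on $\Lambda$, so the contact limit may be taken before, after, or together with $h\to0$. The torus accommodates a condensate of nonzero mean density, with or without vortices.

### C. Conservation Laws

Equation (3) conserves the particle number ${\rm tr}\,\tau_3D$ and the energy, which is the sum of the first two terms in Eq. (6). It also conserves
$${\rm tr}[\Theta(S^2)-\Theta(X^2)]$$
for every smooth $\Theta$ on $[0,1)$. Indeed, $S^2$ evolves by conjugation with a unitary which, in the interaction picture, differs from the identity by a trace-class operator. In the periodic case the statement holds fiber by fiber. In particular, $F$ is conserved.

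Consider
$$\mathcal B_\Theta={\rm tr}[\Theta(S^2)-\Theta(X^2)-\Theta'(X^2)Y],\qquad \mathcal B=\mathcal B_\sigma .$$
Klein's inequality states that $\mathcal B_\Theta\ge0$ for convex $\Theta$. It expresses the convexity of ${\rm tr}[\Theta(X^2+\tau Y)-\Theta(X^2)]$ in $\tau$. Since $\sigma''\ge1/6$, we have
$$\mathcal B\ge\tfrac1{12}\|Y\|^2.\tag{14}$$

Next, let $j(\xi)$ be smooth with bounded derivative on $\xi\ge|\mu|$. We have $\sigma'(X^2)=\beta K/4$, and $dK/d\xi$ is bounded below by a positive constant on this range. Hence there is a smooth $\Theta$ with $\Theta'(X^2)=j$ and $|\Theta''|\le C\sigma''$. Klein's inequality for $C\sigma\pm\Theta$ gives $|\mathcal B_\Theta|\le C\mathcal B$, and therefore
$$\big|{\rm tr}[jY(t)]-{\rm tr}[jY(0)]\big|\lesssim\mathcal B(t)+\mathcal B(0).\tag{15}$$

From the definition of $Y$,
$$\tfrac14{\rm tr}(jY)={\rm tr}(jD^2)-{\rm tr}(jX\tau_3D).$$
For $j=1/X$, this identity and particle-number conservation turn Eq. (15) into
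$$\big|{\rm tr}[X^{-1}D(t)^2]-{\rm tr}[X^{-1}D(0)^2]\big|\lesssim\mathcal B(t)+\mathcal B(0).\tag{16}$$
This is an approximate conservation law for the number of pairs. It relies on $\mu<0$.

For $j=K$, the same identity gives
$$F={\rm tr}(KD^2)+\lambda_0\|J^\dagger\alpha\|_2^2+T\mathcal B .$$
Together with Eq. (14), this is a form of the entropy inequality of Ref. [3]. Completing the square with $R_0=\alpha+V/\mathcal K$, we obtain
$$F={\rm tr}\,K(\eta_\uparrow^2+\eta_\downarrow^2)+\|\mathcal K^{1/2}R_0\|^2+T\mathcal B+\int_Q\big[\Pi(0)-\tilde\Pi(hQ)-a\big]|\hat\Delta|^2,\tag{17}$$
where $\tilde\Pi=\int_k\chi_+^2\chi_-^2/\mathcal K$.

Put $f=\chi^2K^{-1/2}$. Since $\mathcal K\ge2\sqrt{K_+K_-}$,
$$\Pi(0)-\tilde\Pi(q)\ge\tfrac14\int_k[f(k)-f(k+q)]^2\gtrsim\min(q^2,1).$$
For the last step, restrict the integral to $|k|\le1$ and $k\cdot q\ge|q|/2$, where $|k+q|^2\ge k^2+|q|$. The function $f$ is nonincreasing in $k^2$, and its slope is bounded away from zero for $k^2\le2$.

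Now let
$$I=\|\eta_\uparrow\|^2+\|\eta_\downarrow\|^2+\|R_0\|^2+\mathcal B+\int_Q\min(h^2Q^2,1)|\hat\Delta|^2 .$$
The modes of $\Delta$ with $|hQ|\le1$ are bounded by $\|V/\mathcal K\|\le\|\alpha\|+\|R_0\|$, and the others by $I^{1/2}$. Thus $\|\Delta\|_2^2\lesssim\|D\|^2+I$. For small $h$, Eqs. (9) and (17) then give
$$I(t)\lesssim h^4+h^2\|D(t)\|^2 .$$
In particular $I(0)\lesssim h^4$, so Eq. (16) gives $\|D(t)\|^2\lesssim h^2+I(t)$. Combining the two bounds, we have for all times
$$\|\eta_{\uparrow,\downarrow}\|+\|R_0\|+\|Y\|+\mathcal B^{1/2}\lesssim h^2,\qquad \int_Q\big[1+\min(Q^2,h^{-2})\big]|\hat\phi_h|^2\lesssim1.\tag{18}$$
On the torus this also shows that $|\theta|\lesssim1$.

### D. Derivative Expansion

For $|hQ|\lesssim1$, the $n$th momentum derivatives of $\chi$ and $X$ are $O(\langle k\rangle^{-n})$, and those of $1/E$ and $1/\mathcal K$ are $O(\langle k\rangle^{-2-n})$, uniformly in $\Lambda$. Moreover, $1/E$ and $1/\mathcal K$ are bounded in $L^2(dk)$ uniformly in $Q$, because $d\le3$. These facts justify the Taylor expansions below. In particular, Eq. (7) gives
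$$\Pi(q)=\Pi(0)-cq^2+O(|q|^3),\qquad |q|\le1.\tag{19}$$

The pair field $\phi_h$ can contain small, rapid oscillations. We remove them by defining
$$\Phi=-h^{-1}J^\dagger(\alpha/E),\qquad v=P\Phi/z,$$
where $P$ projects on $|Q|\le1/h$. Insert $\alpha=R_0-V/\mathcal K$, and use
$$\int_k\frac{\chi_+^2\chi_-^2}{E\mathcal K}=z+O(\min(|q|,1)).$$
Equation (18) then gives
$$\|\phi_h-v\|_2\lesssim h,\qquad\|v\|_{H^1}\lesssim1,\qquad \alpha=-\frac{hJv}{\mathcal K}+R,\qquad\|R\|\lesssim h^2.\tag{20}$$
By Hölder's inequality, $\|\hat v\|_{4/3}\lesssim1$ and $\|\hat v\|_1\lesssim h^{-1/2}$. Also ${\rm tr}(X^{-1}D^2)=2zh^2\|v\|_2^2+O(h^3)$, so that Eq. (16) yields
$$\|v(s)\|_2^2=\|v(0)\|_2^2+O(h).\tag{21}$$

The off-diagonal part of Eq. (3) is
$$i\partial_t\alpha=E\alpha+LV-\eta_\uparrow V-V\eta_\downarrow .$$
Applying $J^\dagger E^{-1}$, we obtain the exact equation
$$iz\,\partial_sv=P\big(h^{-2}M\phi_h+N_\uparrow+N_\downarrow\big).\tag{22}$$
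Here $M$ is the Fourier multiplier $-1/\lambda_0-\Pi(hQ)$, and
$$N_\uparrow=h^{-2}J^\dagger E^{-1}(\eta_\uparrow J\phi_h),\qquad N_\downarrow=h^{-2}J^\dagger E^{-1}(J\phi_h\,\eta_\downarrow).$$
We have $|\hat N_\uparrow|\lesssim h^{-2}\|\eta_\uparrow\|\|\phi_h\|_2\lesssim1$. Hence
$$\|\partial_sv\|_{H^{-2}}\lesssim1.\tag{23}$$

We test Eq. (22) with a function $g(s,y)$ satisfying
$$\|g\|_{H^2}+\|\partial_sg\|_2\lesssim1.\tag{24}$$
For now we take $g=Pg$. Note that $\|\hat g\|_1+\|\langle Q\rangle\hat g\|_{4/3}\lesssim1$. By Eqs. (19) and (20), the linear term is
$$\langle g,h^{-2}M\phi_h\rangle=\langle(-c\nabla^2-a/h^2)g,\,v\rangle+O(h).$$

The nonlinear term involves the product $\zeta=gv^*$, which satisfies
$$\|\zeta\|_{H^1}+\|\hat\zeta\|_{4/3}+\|\hat\zeta\|_\infty\lesssim1,\qquad\|\hat\zeta\|_1\lesssim h^{-1/2}.$$
Replacing $\phi_h$ by $v$ in $\langle g,N_\uparrow\rangle$ costs $O(h)$. What remains is
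$$h^{-2}\int_{k,Q,Q'}\hat g(Q+Q')^*\,\hat v(Q')\,\eta_\uparrow(k,Q)\Big[\frac{\chi^4}{2\xi}+O\big(h\langle k\rangle^{-2}(|Q+Q'|+|Q'|)\big)\Big].$$
The remainder is at most a constant times $h(\|Q\hat g\|_{4/3}\|\hat v\|_{4/3}+\|\hat g\|_1\|v\|_{H^1})\lesssim h$. Using $L=X+O(h|Q|)$ and Eq. (5), we arrive at
$$\langle g,N_\uparrow\rangle=h^{-2}\int_{k,Q}\hat\zeta^*\,W\big(\alpha\alpha^\dagger+\eta_\uparrow^2-\tfrac14Y_{11}\big)+O(h).\tag{25}$$

Now insert the decomposition (20) of $\alpha$.

- The terms $\eta_\uparrow^2$ and $RR^\dagger$ contribute $O(h^2\|\hat\zeta\|_1)=O(h^{3/2})$.
- The terms with one $R$ and one $v$ contribute $O(h\|\hat\zeta\|_{4/3}\|\hat v\|_{4/3})=O(h)$.
- In the term with two $v$'s, the vertex may be evaluated at zero momentum transfer. The error is $O(h\|v\|_{H^1}\|\hat\zeta\|_{4/3}\|\hat v\|_{4/3})=O(h)$.

The last term has the coefficient $\int_kW\chi^4/4K^2=\frac12(b+b_1)$. Define
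$$\rho=\frac{Y_{11}}{h^2},\qquad G=\frac{\chi^4XX'}{\xi},\qquad\tilde\rho=\rho-G\,\widehat{|v|^2}.$$
Then $\|\rho\|+\|\tilde\rho\|\lesssim1$. Since $\frac14\int_kWG=\frac12b_1$, Eq. (25) becomes
$$\langle g,N_\uparrow\rangle=\tfrac12b\,\langle g,|v|^2v\rangle-\tfrac14\int_{k,Q}\hat\zeta^*\,W\tilde\rho+O(h).\tag{26}$$

In local equilibrium one would have $S^2=\tanh^2[\frac\beta2(\xi^2+\chi^4|\Delta|^2)^{1/2}]$, which gives $\tilde\rho=0$ to this order. The second term in Eq. (26) is thus the one that a static evaluation of the quartic vertex omits. The bounds (18) allow it to be as large as the first.

### E. Thermal Quasiparticles

To control this term we use the equation $i\partial_tS^2=[H,S^2]$. Its upper left block is
$$i\partial_tY_{11}=h\frac{k\cdot Q}{m}Y_{11}+VY_{12}^\dagger-Y_{12}V^\dagger .$$
We insert $V=hJv+hJ(\phi_h-v)$, together with Eqs. (5) and (20). The product $VY_{12}^\dagger$ splits into five contributions, in which $Q'$ denotes the wave vector carried by the second factor.

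1. The part $hJ(\phi_h-v)$ multiplies all of $Y_{12}^\dagger$. Its $\sharp$-norm is $\lesssim h\|\phi_h-v\|_2\|Y\|\lesssim h^4$.

2. The part $hJv$ multiplies the adjoint of $(X_+-X_-)R$. Since $|X_+-X_-|\lesssim h|Q'|\le h(|Q|+|Q-Q'|)$, the $\sharp$-norm is $\lesssim h^2\langle Q\rangle\|v\|_{H^1}\|R\|\lesssim h^4\langle Q\rangle$.

3. The part $hJv$ multiplies a product of $\eta$ and $hJv/\mathcal K$. The $\sharp$-norm is $\lesssim h^2\|\hat v\|_{4/3}^2\|\eta\|\lesssim h^4$.

4. The part $hJv$ multiplies a product of $\eta$ and $R$. The $\flat$-norm is $\lesssim h\|\hat v\|_1\|\eta\|\|R\|\lesssim h^{9/2}$.

5. The part $hJv$ multiplies the adjoint of $2h(X_+-X_-)Jv/\mathcal K$. The vertex vanishes at $Q'=0$, and its linear Taylor term gives
$$-h^3\frac{\chi^4}{K}\,\nabla_kX\cdot\int_{Q'}Q'\,\hat v(Q-Q')\,\widehat{v^*}(Q').$$
The remainder of the vertex, including the prefactor $h^2$, is $O\big(h^4\langle k\rangle^{-2}|Q'|(|Q|+|Q-Q'|)\big)$. Its contribution has $\sharp$-norm $\lesssim h^4\langle Q\rangle\|v\|_{H^1}^2$.

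The adjoint product $Y_{12}V^\dagger$ obeys the same bounds. The two leading terms combine into $-h^3(k\cdot Q/m)\,G\,\widehat{|v|^2}$. We thus obtain the transport equation
$$i\partial_s\rho=\omega\tilde\rho+\Sigma_1+\Sigma_2,\qquad\omega=\frac{k\cdot Q}{mh},\qquad\Sigma_1^\sharp\lesssim\langle Q\rangle,\qquad\Sigma_2^\flat\lesssim h^{1/2}.\tag{27}$$

The large frequency $\omega$ has a simple meaning. A quasiparticle crosses the scale of the pair field in a time $1/h$, whereas the pair field changes in a time $1/h^2$.

For $Q\ne0$, set $\delta=\langle Q\rangle^3$ and use Eq. (27) to write
$$\tilde\rho=\frac{\delta^2}{\omega^2+\delta^2}\,\tilde\rho+\frac{\omega}{\omega^2+\delta^2}\,(i\partial_s\rho-\Sigma_1-\Sigma_2).\tag{28}$$
We have $W\lesssim\langle k\rangle^{-2}$. Integrating first over the components of $k$ perpendicular to $Q$, and then along $Q$, gives
$$\int_k\frac{W^2\delta^2}{\omega^2+\delta^2}\lesssim\frac{h\delta}{|Q|}.\tag{29}$$
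The two multipliers in Eq. (28), times $W$, therefore have $L^2(dk)$ norms $O((h\delta/|Q|)^{1/2})$ and $O((h/\delta|Q|)^{1/2})$. The second is also pointwise $O(1/\delta)$.

We insert Eq. (28) into the second term of Eq. (26) and integrate over an $s$-interval of length at most 1. The first part of Eq. (28) contributes at most a constant times
$$h^{1/2}\sup_s\big\|(\delta/|Q|)^{1/2}\hat\zeta\big\|_2\lesssim h^{1/2}\sup_s\big(\|\zeta\|_{H^1}+\|\hat\zeta\|_\infty\big)\lesssim h^{1/2}.$$
Here we used that $1/|Q|$ is locally integrable for $d\ge2$.

In the part with $\partial_s\rho$ we integrate by parts in $s$. The boundary terms are $O(h^{1/2})$ as before. The remaining integral is at most a constant times
$$h^{1/2}\sup_s\big\|(\delta|Q|)^{-1/2}\partial_s\hat\zeta\big\|_2\lesssim h^{1/2}\sup_s\Big(\|\partial_s\zeta\|_{H^{-2}}+\sup_{|Q|\le1}|\partial_s\hat\zeta|\Big).$$
The bracket is $O(1)$. Indeed, $v^*\partial_sg$ is bounded in $L^1$, while $g\,\partial_sv^*$ is controlled by Eq. (23) because $H^2$ is an algebra for $d\le3$.

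Finally, the two sources contribute at most a constant times
$$h^{1/2}\sup_s\int_Q|\hat\zeta|\big(\langle Q\rangle^{-1/2}|Q|^{-1/2}+\langle Q\rangle^{-3}\big)\lesssim h^{1/2}.$$

On $\mathbb R^d$ this disposes of $\tilde\rho$. On the torus the mode $Q=0$ remains. Summed over both spins, it contributes
$$\Big(b_1\|v(s)\|_2^2-\frac{{\rm tr}[WY(s)]}{4h^2}\Big)\langle g,v\rangle .$$
By Eqs. (18), (20), (21), and Eq. (15) with $j=W$, the bracket equals $\theta+O(h)$.

The restriction $g=Pg$ can now be dropped, since $\|g-Pg\|_2\lesssim h^2$ and $\||v|^2v\|_2\lesssim1$. We have shown that for every $g$ obeying Eq. (24), and $0\le s_2-s_1\le1$,
$$iz\langle g,v\rangle\Big|_{s_1}^{s_2}=\int_{s_1}^{s_2}\!ds\,\Big[\langle\mathcal Lg-iz\partial_sg,\,v\rangle+b\,\langle g,|v|^2v\rangle\Big]+O(h^{1/2}).\tag{30}$$

### F. Error Estimates

It remains to pass from the weak equation (30) to a comparison of solutions. Put $u=v-\phi$. By Eq. (20), it suffices to estimate $u$.

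We begin with Eq. (13), and take $g=\phi$ in Eq. (30). The imaginary part gives
$$z\,{\rm Re}\langle\phi,v\rangle\Big|_0^s=b\int_0^s\!ds'\!\int_y(|v|^2-|\phi|^2)\,{\rm Im}(\phi^*u)+O(h^{1/2}),$$
with constants now depending on $s_0$. The norm $\|\phi\|_2$ is conserved, and $\|v\|_2$ obeys Eq. (21). Since $\phi$ is bounded,
$$\|u(s)\|_2^2\lesssim\|u(0)\|_2^2+h^{1/2}+\int_0^s\!ds'\,\big(\|u\|_2^2+\|u\|_3^3\big).$$
In two dimensions, $\|u\|_3^3\lesssim\|u\|_2^2\|u\|_{H^1}\lesssim\|u\|_2^2$. Gronwall's inequality proves Eq. (13).

For Eq. (12) we use the Strichartz estimates [16] for $U(s)=e^{-is\mathcal L/z}$. Call $(p,r)$ admissible if $2/p+d/r=d/2$ and $2\le r\le6$. Then $U$ maps $L^2$ into $L^p_sL^r_y$, and its retarded time integral maps the dual of any admissible space into any admissible space.

For $0\le s\le1$, define the defect
$$e(s)=v(s)-U(s)v(0)+\frac{ib}{z}\int_0^s\!ds'\,U(s-s')\,|v|^2v(s').$$
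Taking $g(s')=U(s'-s)g_0$ in Eq. (30), with $g_0\in H^2$ arbitrary, gives $\|e\|_{H^{-2}}\lesssim h^{1/2}$. On the other hand, $|v|^2v$ and its gradient are bounded in $L^{6/5}$. The Strichartz estimate with $r=6$ therefore gives $\|e\|_{H^1}\lesssim1$. By interpolation and Sobolev embedding,
$$\|e\|_2+\|e\|_4\lesssim\|e\|_{H^{d/4}}\lesssim h^{(4-d)/24}.$$

We conclude with Kato's stability argument [17]. On an interval $[0,\ell]$, let
$$\|u\|_*=\|u\|_{L^\infty_sL^2_y}+\|u\|_{L^{8/d}_sL^4_y}.$$
Both $v$ and $\phi$ are bounded in $L^4$, so $\||v|^2v-|\phi|^2\phi\|_{4/3}\lesssim\|u\|_4$. Subtracting the integral equations for $v$ and $\phi$, we find
$$\|u\|_*\lesssim\|u(0)\|_2+h^{(4-d)/24}+\ell^{1-d/4}\|u\|_* .$$
For a small fixed $\ell$, the last term is absorbed on the left. All bounds used are uniform in time, so the argument can be iterated. This proves Eq. (12).

Note that $v(0)$ is bounded in $H^1$ and within $O(h)$ of $\phi_h(0)$. Thus Eq. (12), with $\phi(0)=v(0)$, describes every state on $\mathbb R^d$ that satisfies Eq. (9).

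## III. Special Cases

In this section we exhibit initial states that satisfy Eq. (9), evaluate the coefficients in two dimensions, and show that the shift $\theta$ cannot be omitted.

### A. Thermal Initial States

Let $\phi_0$ have a smooth, compactly supported Fourier transform, or be a trigonometric polynomial on the torus. Let $\Gamma(0)$ be the Fermi function of the Hamiltonian in Eq. (3), with $V$ replaced by $V_0=hJ\phi_0$.

Expand the resolvent in the Matsubara sum for $\Gamma(0)$. The product of $V_0$ with a free resolvent has $\|\cdot\|$-norm $O(h)$. The operator norms of $V_0$ and of any resolvent are $O(h)$ and at most $1/|\omega_n|$. The remainders are therefore summable uniformly in $\Lambda$. We find
$$\|D(0)\|\lesssim h,\qquad\|\alpha+LV_0/E\|\lesssim h^2,$$
and the thermodynamic potential relative to the normal state is
$$\Xi=-h^2\langle\phi_0,\Pi\phi_0\rangle+O(h^4).$$

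Since $\lambda_0<0$,
$$\lambda_0\|J^\dagger\alpha\|_2^2\le2h\,{\rm Re}\langle\phi_0,J^\dagger\alpha\rangle-h^2\|\phi_0\|_2^2/\lambda_0.\tag{31}$$
It follows that
$$F(0)\le\Xi-h^2\|\phi_0\|_2^2/\lambda_0=h^2\langle\phi_0,M\phi_0\rangle+O(h^4)\lesssim h^4 .$$
Hence Eq. (9) holds when $|a|\le C_0h^2$, and Eq. (20) gives $\|\phi_h(0)-\phi_0\|_2\lesssim h$.

### B. Two Space Dimensions

Let $\nu=m/2\pi$, and trade $\lambda_0$ for the two-body binding energy $\epsilon_a$ through $-1/\lambda_0=\int_k\chi^4/(k^2/m+\epsilon_a)$. As $\Lambda\to\infty$, the coefficients (8) become
$$a=\frac\nu2\Big[\ln\frac{\epsilon_a}{2|\mu|}-\int_{|\mu|}^\infty\!d\xi\,\frac{1-X}{\xi}\Big],\qquad b=\frac\nu4\Big[\frac{\tanh(\beta|\mu|/2)}{\mu^2}-\int_{|\mu|}^\infty\!d\xi\,\frac X{\xi^3}\Big],$$
$$c=\frac{\nu|\mu|}{8m}\int_{|\mu|}^\infty\!d\xi\,\frac X{\xi^3},\qquad z=\frac\nu4\int_{|\mu|}^\infty\!d\xi\,\frac X{\xi^2},\qquad b_1=\frac\nu4\int_{|\mu|}^\infty\!d\xi\,\frac{X'}{\xi^2}.$$
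The values of $a,b,c$ are the static ones of Refs. [7,9]. Equations (12) and (13) establish that they also govern the nonlinear dynamics, for the whole range $-\epsilon_a/2<\mu<0$ in which $T_c>0$.

In the BEC limit $\beta|\mu|\to\infty$, we have $c/z\to1/4m$ and $b/z^2\to2/\nu$, while $b_1$ is exponentially small. The field $\sqrt z\,\Delta$ then has the Gross-Pitaevski coefficients given in Ref. [9].

### C. Uniform States

Take $\phi_0$ real and constant on the torus, and put $E_0=(\xi^2+h^2\chi^4\phi_0^2)^{1/2}$. Consider the two initial states
$$S=-\kappa\,\frac{\xi\tau_3+h\chi^2\phi_0\tau_1}{E_0},\qquad\kappa=\tanh\frac{\beta E_0}2\quad\text{or}\quad\kappa=X .$$

The first is the thermal state of Sec. III A. It has $Y=h^2G\phi_0^2+O(h^4)$, and so $\theta=O(h)$.

The second keeps the quasiparticle occupations of the normal state. It has $Y=0$, $\eta=O(h^2/\xi^2)$, and $\alpha+V_0/\mathcal K=O(h^3/\xi^3)$. Equation (31) then shows that it too satisfies Eq. (9). For this state $\theta=b_1\phi_0^2+O(h)$.

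The two pair fields agree initially up to $O(h)$. By Eq. (13), however, they rotate at frequencies in $s$ that differ by $b_1\phi_0^2/z$. A periodic state therefore obeys no equation determined by its pair field alone, and the single number $\theta$ supplies the missing information. For localized states, the quasiparticles that carry this memory stream away.

The constants in Eqs. (12) and (13) are not uniform as $\mu\uparrow0$. In two dimensions, $z\simeq(\nu\beta/8)\ln(T/|\mu|)$ and $b_1\simeq\nu\beta/8|\mu|$ both diverge there. For $\mu>0$, Ref. [12] shows that the damped equation fails in general. We do not treat the window around $\mu=0$, nor pair fluctuations beyond mean field, and we do not claim that the exponents in Eqs. (12) and (13) are optimal.
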